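# Bounding the Evidence for Gravitational Wave Memory with Harmonic Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational wave memory is too faint to be seen in a single LIGO-Virgo-KAGRA (LVK) event, so it must be accumulated over a catalog. A recent hierarchical analysis constrained the memory enhancement factor to $A=0.26^{+4.09}_{-4.08}$ and extrapolated that about 2,000 detections are needed to separate it from zero at $1\sigma$. Forecasts of this kind provide neither a guarantee nor a limit. In this work we derive both. For nonprecessing binaries uniform in volume, we prove that no analysis of $N$ detections above a signal-to-noise ratio (SNR) $\rho_{\rm th}$ has an expected log evidence above $1.67\,N\rho_{\rm th}^3\langle(\kappa^2+\varepsilon^2)^{3/2}-\kappa^3\rangle$. Here $\varepsilon$ and $\kappa$ are the fractional SNRs of the memory and of the higher harmonics that fix its sign, taken to be orthogonal. We then find a closure relation between the memory and the $(2,2)$ and $(4,4)$ harmonics. In an idealized model of the LIGO network, it gives a statistic whose false alarm probability is exact for every population and which attains up to 46% of the limit. With published O4 inputs, this statistic needs about 250 GW250114-like detections for $1\sigma$ and 2,200 for $3\sigma$, or 670 and 6,000 if the $(4,4)$ harmonic is three times weaker. These are analytic forecasts; we do not reanalyze any data.

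## I. Introduction

Gravitational waves (GWs) carry energy, and in general relativity (GR) that energy sources further radiation. One consequence is the null memory effect, a lasting change in the separation of freely falling masses [1]. Observing it would directly probe the nonlinearity of Einstein's equations.

Lasky et al. [2] proposed detecting memory by stacking many binary black hole mergers. They also identified the main obstacle: the dominant harmonic does not reveal the sign of the memory, which must be read from weaker harmonics. Later forecasts used simulated populations, either with cuts on the higher-harmonic SNR [3, 4] or with products of Bayes factors [5, 6]. Reference [5] found that $\mathcal O(2{,}000)$ events at design sensitivity would give definitive evidence. Most recently, Rosselló-Sastre et al. [7] found a stacked memory SNR of $0.89^{+0.29}_{-0.11}$ for 84 O4a events. Their forecast of 166 events concerns the full $(2,0)$ mode, which includes an oscillation that is not memory.

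Bayes factors multiplied over a catalog can mislead when the prior is wrong [8]. Mitman, Isi and Farr [9] therefore inferred the mean $\mu_\Lambda$ and spread $\sigma_\Lambda$ of the memory enhancement factor $A$, which equals 1 in GR, jointly with the astrophysical population. From 258 events they obtained the constraint quoted in the abstract. Shrinking both hyperparameter uncertainties as $N^{-1/2}$, they forecast about 2,000 events for only $1\sigma$. To our knowledge, no earlier work gives a closed-form law for the evidence with the sign ambiguity included, or shows that a prior-independent test comes close to the best possible one.

In this work we do both. In Sec. II we relate the sign of the memory to the oscillatory harmonics. In Sec. III we construct measures of evidence whose validity does not depend on a population model. In Sec. IV we bound the evidence from above (Sec. IV A) and from below (Sec. IV B), and convert the bounds into forecasts (Sec. IV C). We discuss the scope of the results in Sec. V.

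## II. Computation of the memory sign

We whiten the data, so that the noise $n$ is a standard Gaussian vector for the noise-weighted inner product $\langle\cdot|\cdot\rangle$, and we treat different events as independent. As in Ref. [9], an event with parameters $\lambda$ produces

$$d=h(\lambda)+A\,M(\lambda)+n,\tag{2.1}$$

where $h$ is the memoryless signal and $M$ is the memory predicted by GR.

Let $\phi$ be the azimuth of the line of sight about the orbital axis and $\psi$ the polarization angle. Any isotropic population is invariant under the quarter turn $T:(\phi,\psi)\mapsto(\phi+\pi/2,\psi+\pi/2)$, which multiplies the $(\ell,m)$ mode by $-i^m$. Define

$$a=\tfrac12[h(\lambda)-h(T\lambda)],\qquad M_\pm=\tfrac12[M(\lambda)\pm M(T\lambda)].\tag{2.2}$$

For a nonprecessing binary we take the memory to be the secular $m=0$ part of the flux term. Then $M_+=0$ and $M_-=M$, while the dominant $m=\pm2$ modes drop out of $a$. This is the degeneracy of Ref. [2], whose $\Delta h$ is our $2a$.

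To see how the sign can be recovered, we use the following *harmonic model*.

1. The binary is nonprecessing. Its signal consists of the $\ell=|m|$ harmonics and the memory sourced by the $(2,\pm2)$ modes.
2. The network responds as a single detector, approximating the two nearly aligned LIGO instruments.
3. The masses, spins and arrival times are known, and the templates of the harmonics (both quadratures) and of the memory are mutually orthogonal.

The distance $d_L$, the inclination $\iota$, the antenna patterns $F_{+,\times}$ and the phase $\phi$ remain unknown. Near-orthogonality of the memory is a standard approximation [10]. Reference [2] estimated that projecting out the oscillatory parameters costs only 0.1% of the memory SNR.

Write $c=\cos\iota$ and

$$p=\frac{1+c^2}{2},\qquad w=1+\frac{c^2}{17},\qquad G=pF_++icF_\times=|G|e^{i\delta}.\tag{2.3}$$

The $\ell=|m|$ harmonic has polarizations $h_+=p\sin^{\ell-2}\!\iota\;{\rm Re}\,X_\ell$ and $h_\times=-c\sin^{\ell-2}\!\iota\;{\rm Im}\,X_\ell$, where $X_\ell=H_\ell(t)e^{i\ell\phi}/d_L$ [11]. It therefore appears in the detector as $\sin^{\ell-2}\!\iota\;{\rm Re}(GX_\ell)$. The memory is plus polarized and proportional to $w\sin^2\iota$ [12]. Let $z_\ell$ be the complex matched-filter output for $H_\ell$, and $x$ the real output for the memory. Each real component has independent unit noise, and the means are

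$$\bar z_\ell=\frac{\alpha_\ell}{d_L}\sin^{\ell-2}\!\iota\;Ge^{i\ell\phi},\qquad \bar x=A\,\frac{\alpha_0}{d_L}\,w\sin^2\!\iota\;F_+,\tag{2.4}$$

with $\alpha_\ell>0$ the template norms.

Let $\bar z_2=\rho e^{i\Phi}$, so that $\rho$ is the dominant SNR and $\Phi=2\phi+\delta$. The unknown $\phi$ cancels in

$$y={\rm Re}\left(z_4^*\,e^{2i\Phi}\right),\tag{2.5}$$

much as antenna phases cancel in the closure phases of radio interferometry. Set $\kappa_0=\alpha_4/\alpha_2$ and $\varepsilon_0=\alpha_0/\alpha_2$. Since $F_+=|G|\cos\delta/p$,

$$\bar y=\kappa\rho\cos\delta,\quad \bar x=A\varepsilon\rho,\quad\text{where}\quad \kappa=\kappa_0\sin^2\iota,\quad \varepsilon=\varepsilon_0\frac wp\sin^2\!\iota\,\cos\delta.\tag{2.6}$$

Comparing the two means gives the closure relation

$$\boxed{\;\bar x=A\,\frac{\varepsilon_0}{\kappa_0}\,\frac wp\;\bar y,\qquad \frac{18}{17}\le\frac wp\le2.\;}\tag{2.7}$$

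One real combination of the oscillatory harmonics thus predicts the sign of the memory exactly, and its size to within a factor of two. No knowledge of the distance, sky position or orientation is needed.

## III. Methodology

### A. Valid evidence

Let $P_A$ be the distribution of the data when all events share the factor $A$, and let $\mathbb E_A$ be its expectation. We call a statistic $\mathcal E\ge0$ *valid* if $\mathbb E_0\,\mathcal E\le1$. Such statistics are known as e-values [13]. By Markov's inequality, $\mathcal E\geq1/\alpha$ has false alarm probability at most $\alpha$.

We measure performance by $I=2\,\mathbb E_1\ln\mathcal E$. For a Gaussian measurement of $A$ with error $\Delta A$, the likelihood ratio has $I=\Delta A^{-2}$, so we refer to $I=k^2$ as $k\sigma$. Jensen's inequality applied to $\mathcal E\,dP_0/dP_1$ gives

$$I\le I_{\rm opt}\equiv2\,{\rm KL}(P_1\|P_0),\tag{3.1}$$

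where KL is the relative entropy. The Bayes factor computed with the true population attains equality. With any other prior it need not even be valid.

This defect can be repaired by comparing $A=1$ with $A=-1$, an instance of the general construction of e-values from symmetries [14]. For any prior $\pi$, define

$$L_i(A)=\int e^{-\|d_i-h(\lambda)-AM(\lambda)\|^2/2}\,\pi(\lambda)\,d\lambda,\qquad \mathcal E_{\rm sym}=\prod_i\frac{2L_i(1)}{L_i(1)+L_i(-1)}.\tag{3.2}$$

Each factor is $1+f_i$, with $f_i=[L_i(1)-L_i(-1)]/[L_i(1)+L_i(-1)]$. Suppose a map of the data preserves the no-memory distribution and exchanges $L_i(1)$ with $L_i(-1)$. Then $\mathbb E_0f_i=-\mathbb E_0f_i=0$, so the product is a nonnegative martingale of mean one. By Ville's inequality [13], the probability that it *ever* reaches $1/\alpha$ as the catalog grows is at most $\alpha$. There are two such maps, and either suffices.

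**(a) Reflection.** Suppose the memory templates lie in a fixed subspace $\mathcal M$ orthogonal to all memoryless signals, and that selection uses only data outside $\mathcal M$. The map $R$ that reverses $\mathcal M$ preserves the noise and every $h(\lambda)$, and $L_i(A;Rd)=L_i(-A;d)$. Nothing is assumed about the population, and the binaries may precess. If the memory lies only partly in $\mathcal M$, using its projection in Eq. (3.2) preserves validity.

**(b) Quarter turn.** Suppose the oscillatory harmonics with different $|m|$ modulo 4, and the memory, occupy mutually orthogonal subspaces. Let $U$ apply the phase $-i^{|m|}$ to the oscillatory subspaces and leave the rest alone. Then $Uh(\lambda)=h(T\lambda)$ and $UM(\lambda)=-M(T\lambda)$, so $L_i(A;Ud)=L_i(-A;d)$ for any isotropic prior. For an isotropic population and $U$-invariant selection, $U$ also preserves the no-memory distribution. This remains true if an independent disturbance of arbitrary size and distribution is added in the subspace fixed by $U$. That subspace includes the memory channel, so low-frequency artifacts confined to it cannot inflate the false alarm probability.

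No new parameter estimation is required. Reference [9] provides a conditional mean $\mu_s$ and width $\sigma_s$ of $A$ for each memoryless posterior sample $s$. With $W_s$ the weights that convert those samples to the prior $\pi$,

$$L_i(A)\propto\sum_sW_s\exp\!\left[(A\mu_s-A^2/2)/\sigma_s^2\right].\tag{3.3}$$

In case (a) the samples do not depend on the data in $\mathcal M$, so validity is exact even for finitely many samples.

### B. Closure statistic

Equation (2.7) suggests simply correlating $x$ with $y$. For weights $b_i$ computed without using the $x_i$, define

$$Z=\frac{\sum_ib_ix_iy_i}{\sqrt{\sum_ib_i^2y_i^2}},\qquad \hat A=\frac{\sum_ib_ix_iy_i}{\sum_ib_i^2y_i^2},\qquad \ln\mathcal E_{\rm cl}=\sum_i\left(b_ix_iy_i-\tfrac12b_i^2y_i^2\right).\tag{3.4}$$

If $A=0$, then conditionally on all other data the $x_i$ are independent standard normal variables. Hence $Z$ is exactly standard normal and $\mathbb E_0\,\mathcal E_{\rm cl}=1$. This holds for every catalog size, every population, and every selection rule that does not use $x$. It also holds when $\Phi$ in Eq. (2.5) is replaced by the measured $\arg z_2$. A poor choice of weights costs only sensitivity.

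## IV. Results

### A. Upper limit on the evidence

We first allow any waveform family and any detector network. Let the sources, detected or not, form a Poisson process with an arbitrary isotropic intensity $\nu$. For a standard normal $\xi$, define

$$\Psi(\gamma)=\mathbb E\ln\cosh(\gamma+\sqrt\gamma\,\xi)-\frac\gamma2,\qquad \eta(\gamma)=\mathbb E\tanh(\gamma+\sqrt\gamma\,\xi).\tag{4.1}$$

These functions describe a binary signal in Gaussian noise and satisfy $\Psi'=\eta/2$ [15]; see Appendix A 1.

To bound $I_{\rm opt}$, we give the analyst extra information. Draw parameters $\omega$ from $\nu$, and let a fair coin decide whether the source has $\lambda=\omega$ or $\lambda=T\omega$. Because $\nu$ is $T$-invariant, this reproduces the original population. Now reveal $\omega$ and the data segment for every source, but not the coin. Any real catalog can be generated from this information, so by the data-processing inequality its relative entropy is no larger.

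Subtracting the known vector $\frac12[h(\omega)+h(T\omega)]$ leaves

$$r=AM_+\pm(a+AM_-)+n,\tag{4.2}$$

with equally likely signs. Put $\ell_a(r)=\ln\cosh\langle a|r\rangle-\|a\|^2/2$ and $a'=a+M_-$. Relative to pure noise, the log densities of $r$ are

$$\ell_a(r)\quad(A=0),\qquad \langle M_+|r\rangle-\tfrac12\|M_+\|^2+\ell_{a'}(r-M_+)\quad(A=1).$$

For $A=1$, the second has expectation $\frac12\|M_+\|^2+\Psi(\|a'\|^2)$. The first has expectation $\frac12[\Gamma(t+t')+\Gamma(t-t')]$, where

$$\Gamma(t)=\mathbb E\ln\cosh(t+\|a\|\xi)-\tfrac12\|a\|^2,\qquad t=\langle a|a'\rangle,\qquad t'=\langle a|M_+\rangle.$$

The function $\Gamma$ is convex. Using this twice, the second time through the tangent at $\|a\|^2$,

$$\tfrac12[\Gamma(t+t')+\Gamma(t-t')]\ge\Gamma(t)\ge\Psi(\|a\|^2)+\eta(\|a\|^2)\langle a|M_-\rangle.$$

The revealed $\omega$ have the same distribution under both hypotheses, so the relative entropies of the sources add. We conclude that every valid analysis obeys

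$$I\le2\int\left[\tfrac12\|M_+\|^2+\Psi(\|a+M_-\|^2)-\Psi(\|a\|^2)-\eta(\|a\|^2)\langle a|M_-\rangle\right]d\nu.\tag{4.3}$$

This includes precessing and eccentric sources, any selection rule, and analyses that use subthreshold signals.

Next, take nonprecessing sources uniform in Euclidean volume. Their SNRs have intensity $3\mathcal N\rho^{-4}d\rho$, independently of the other parameters [16], where $\mathcal N=N\rho_{\rm th}^3$ and $N$ is the expected number above $\rho_{\rm th}$. We write $\langle\cdot\rangle$ for the average over the other parameters, and set $\|a\|=\kappa\rho$ and $\|M\|=|\varepsilon|\rho$. Integration by parts gives, for $k\geq 0$,

$$3\int_0^\infty\frac{\Psi(k^2\rho^2)}{\rho^4}\,d\rho=k^2\int_0^\infty\frac{\eta(k^2\rho^2)}{\rho^2}\,d\rho=Ck^3,\tag{4.4}$$

where, as shown in Appendix A 1,

$$C=\sqrt{\frac\pi2}\int_0^\infty\frac{\sqrt{1+q^2}}{\cosh(\pi q/2)}\,dq\simeq1.669.\tag{4.5}$$

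Equation (4.3) then becomes $I\le2C\mathcal N\left\langle\rho^{-3}\left(\|a+M\|^3-\|a\|^3-3\|a\|\langle a|M\rangle\right)\right\rangle$. When $a$ and $M$ are orthogonal, this is

$$\boxed{\;I\le2C\,N\rho_{\rm th}^3\left\langle(\kappa^2+\varepsilon^2)^{3/2}-\kappa^3\right\rangle.\;}\tag{4.6}$$

In that case both convexity steps are equalities. The bound is therefore attained when the coin is the only unknown, and $C$ cannot be lowered without further assumptions.

For $|\varepsilon|\ll\kappa$, the limit is $3C\mathcal N\langle\varepsilon^2\kappa\rangle$. It is *linear* in the strength of the higher harmonics, and comes mostly from events with $\rho\sim1/\kappa$. The cut $\|a\|>1$ of Ref. [2] replaces $\eta$ in Eq. (4.4) by at most a unit step, and so keeps at most $1/C\simeq60\%$ of this limit.

### B. Attainable evidence

We now evaluate the closure statistic in the harmonic model, for the same Euclidean population. We use only events with $\rho>\rho_{\rm th}$. For this calculation we also treat $\rho$ and $\Phi$ as measured without error, neglecting corrections of relative order $\rho^{-2}$. Define

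$$u=\langle\kappa^2\cos^2\delta\rangle,\qquad v=\langle\varepsilon\kappa\cos\delta\rangle.$$

By Eq. (2.6), at fixed $\rho$ we have $\mathbb E_1(xy)=\rho^2v$ and $\mathbb E(y^2)=1+\rho^2u$. An event therefore contributes $b\rho^2v-\frac12b^2(1+\rho^2u)$ to $\mathbb E_1\ln\mathcal E_{\rm cl}$. This is largest for

$$b(\rho)=\frac{\rho^2v}{1+\rho^2u}.\tag{4.7}$$

Summing over the population,

$$I_{\rm cl}=3\mathcal Nv^2\int_{\rho_{\rm th}}^\infty\frac{d\rho}{1+u\rho^2}=\frac{3\mathcal Nv^2}{\sqrt u}\,{\rm arccot}\!\left(\rho_{\rm th}\sqrt u\right).\tag{4.8}$$

The quantity $I_{\rm cl}$ also fixes the measurement error. The sums $\sum b_i^2y_i^2$ and $\sum b_i\varepsilon_i\rho_iy_i$ both have mean $I_{\rm cl}$. Let $N\to\infty$ and $\varepsilon_0\to0$ with $I_{\rm cl}$ fixed. By the law of large numbers, both sums converge to $I_{\rm cl}$. Hence $Z$ becomes normal with mean $A\sqrt{I_{\rm cl}}$ and unit variance, and $\hat A$ becomes normal with mean $A$ and error $I_{\rm cl}^{-1/2}$. If $A$ varies between events, independently of their other parameters and with finite mean, the same statements hold with $A$ replaced by $\mu_\Lambda$. The spread $\sigma_\Lambda$ never has to be measured.

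The orientation averages are evaluated in Appendix A 2:

$$u=0.168\,\kappa_0^2,\quad v=0.282\,\varepsilon_0\kappa_0,\quad\langle\varepsilon^2\rangle=0.484\,\varepsilon_0^2,\quad\langle\varepsilon^2\kappa\rangle=0.40\,\varepsilon_0^2\kappa_0,\quad\langle|\varepsilon|^3\rangle=0.67\,\varepsilon_0^3.\tag{4.9}$$

Consider signals made of the $(2,2)$ and $(4,4)$ harmonics and the memory, as is appropriate for equal masses. Equation (4.6) still applies when $\rho$ and $\Phi$ are known, since both are fixed by $\omega$. Using $(1+t)^{3/2}\le1+\frac32t+\frac38t^2$ and $|\varepsilon|/\kappa\le2\varepsilon_0/\kappa_0$, we obtain our two-sided result:

$$\boxed{\;0.58\,{\rm arccot}(0.41\,\kappa_0\rho_{\rm th})\;\le\;\frac{I_{\rm opt}}{N\rho_{\rm th}^3\,\varepsilon_0^2\kappa_0}\;\le\;2.0\left(1+\frac{\varepsilon_0^2}{\kappa_0^2}\right).\;}\tag{4.10}$$

The left side is achieved by Eq. (3.4), and the rounded coefficients hold to within 3%. For $\varepsilon_0\ll\kappa_0\ll1/\rho_{\rm th}$ the two sides are 0.91 and 2.0, so the closure statistic attains 46% of the limit. Odd harmonics would raise the upper bound and leave the lower bound valid.

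The statistic $\mathcal E_{\rm sym}$ is nearly optimal beyond the harmonic model. Assume case (a) of Sec. III A, with the memory contained in $\mathcal M$ and $\pi$ equal to the true population. Let $p_A$ be the intensity of detected events in data space and $\bar p=(p_1+p_{-1})/2$. The total intensity does not depend on $A$, and the factors of $\mathcal E_{\rm sym}$ are $p_1/\bar p$. The loss relative to the best analysis of the same catalog is therefore

$$I_{\rm opt}-I_{\rm sym}=2\int p_1\ln\frac{\bar p}{p_0}=2\int\bar p\,\ln\frac{\bar p}{p_0}\le2\int\Psi(\|M\|^2)\,d\nu=2C\mathcal N\langle|\varepsilon|^3\rangle.\tag{4.11}$$

The second equality holds because $R$ exchanges $p_{\pm1}$ and preserves $\bar p/p_0$. The inequality follows by revealing $\lambda$, which leaves $\pm M+n$ to be compared with $n$. The last step is Eq. (4.4). Compared with Eq. (4.10), the price of validity under a wrong prior is of relative order $\varepsilon_0/\kappa_0$.

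### C. Forecasts

Turning Eq. (4.10) into event counts requires three inputs.

- **Threshold.** We take $\rho_{\rm th}=9$. This predicts seven events with $\rho>30$ among 258; Ref. [7] lists six such events.
- **Memory strength.** The mean squared memory SNR per detection is $3\rho_{\rm th}^2\langle\varepsilon^2\rangle$. Equating this to $0.89^2/84$ [7] gives $\varepsilon_0=0.0090$.
- **Harmonic strength.** GW250114 has a network SNR of 76, a $(4,4)$ SNR of $3.6^{+1.4}_{-1.5}$ and an inclination of $0.78^{+0.19}_{-0.23}$ rad [17]. The central values give $\kappa_0=0.096$.

Lighter binaries have weaker $(4,4)$ harmonics, so we also consider $\kappa_0=0.03$. This is the leading post-Newtonian ratio of Fourier amplitudes, $(\pi M_{\rm tot}f)^{2/3}/3$, for equal masses with $M_{\rm tot}=20\,M_\odot$ at 100 Hz.

**Table I.** Number of detections needed in the harmonic model. In each entry, the smaller number is necessary for any valid analysis, and the larger is sufficient for the closure statistic.

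| $\kappa_0$ | $1\sigma$ | $3\sigma$ | $5\sigma$ |
|---|---|---|---|
| 0.096 | 90–250 | 800–2,200 | 2,200–6,200 |
| 0.03 | 260–670 | 2,400–6,000 | 6,600–17,000 |

The sufficient $1\sigma$ counts are eight and three times smaller than the 2,000 of Ref. [9]. At 2,000 events the closure statistic instead reaches $2.8\sigma$ or $1.7\sigma$. The counts scale as $\varepsilon_0^{-2}$, so the lower end of the SNR range in Ref. [7] raises them by 30%.

Expected evidence includes rare loud events that a typical catalog lacks. To remove them, we can end the integral in Eq. (4.8) at $\rho_{\rm th}N^{1/3}$, the SNR exceeded once per catalog. The sufficient $1\sigma$ counts then become 360 and 1,300, still below 2,000.

The criterion of Ref. [9] is more demanding because its interval for $A$ includes the spread $\sigma_\Lambda$, which is harder to measure than the mean. To quantify this, compare GR with a Gaussian population having $\mu_\Lambda=1$ and spread $\sigma_\Lambda$. Reveal every $\lambda$. The residual along $M$ then has variance 1 or $1+t^2$, where $t=\sigma_\Lambda\|M\|$, so

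$$2\,{\rm KL}\le\int\left[\ln(1+t^2)-\frac{t^2}{1+t^2}\right]d\nu=\frac\pi2\,\sigma_\Lambda^3\,\mathcal N\langle|\varepsilon|^3\rangle.\tag{4.12}$$

Here integration by parts reduces the SNR integral to $2\int_0^\infty(1+t^2)^{-2}dt=\pi/2$. No limit on $\sigma_\Lambda$ can therefore shrink faster than $N^{-1/3}$ for this population, and the $N^{-1/2}$ extrapolation cannot persist. With our inputs, excluding $\sigma_\Lambda=1$ at $1\sigma$ takes at least 1,800 detections. Establishing $\mu_\Lambda>0$ at the same level takes at most 250 or 670.

## V. Discussion

The evidence for memory is limited by how well its sign can be measured. We have made this quantitative in Eq. (4.3), which holds for any waveform family, network and isotropic population, and in its closed form, Eq. (4.6). The closure relation (2.7) gives an explicit test that comes within a factor of about two to three of that limit in the harmonic model. The symmetrized likelihood (3.2) removes the dependence of the false alarm probability on the prior, at the cost bounded in Eq. (4.11).

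Together these results show that the required number of detections scales as $(\rho_{\rm th}^3\varepsilon_0^2\kappa_0)^{-1}$ when $\varepsilon_0\ll\kappa_0\ll1/\rho_{\rm th}$. Equivalently, the evidence per unit time is proportional to $\alpha_0^2\alpha_4$: the square of a detector's memory range times its $(4,4)$ range.

We have not produced a new measurement, so the interval of Ref. [9] remains the observational constraint. For 258 events, Eq. (4.8) projects an error on $A$ of 1.0 or 1.6. This is smaller than the $\pm2.7$ that Ref. [9] measured for $\mu_\Lambda$ with $\sigma_\Lambda$ free. Marginalizing over $\sigma_\Lambda$ and a shortage of loud events can both widen the measured value, but we have not shown that they explain the whole difference. Table I may also be optimistic because it assumes known intrinsic parameters and represents the catalog by a single type of source.

The exact false alarm statements rest on the orthogonality conditions of Sec. III A, which real templates satisfy only approximately. In particular, the oscillatory $(2,0)$ mode [7] must be included in $h$ or projected out of the memory filter, or it will be counted as memory. The natural next step is to check these overlaps and evaluate Eqs. (3.2) and (3.3) on the samples released with Ref. [9].

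## Appendix A: Evaluation of the integrals

### 1. The constant $C$

Let $L=\gamma+\sqrt\gamma\,\xi$ and $W=\sqrt\gamma\,\xi$. For any function $f$, $\mathbb Ef(L)=e^{-\gamma/2}\,\mathbb E[e^Wf(W)]$. Applying this to $1-\tanh$ and to ${\rm sech}^2$, and using the symmetry of $W$, gives

$$1-\eta(\gamma)=\mathbb E\,{\rm sech}^2L=e^{-\gamma/2}\,\mathbb E\,{\rm sech}\,W.\tag{A1}$$

Gaussian integration by parts then yields $\Psi'=\mathbb E[\tanh L+\frac12{\rm sech}^2L]-\frac12=\eta/2$.

The function ${\rm sech}\,t$ is the characteristic function of a variable $K$ with density $\frac12{\rm sech}(\pi q/2)$ and unit variance. Equation (A1) thus becomes

$$\eta(\gamma)=1-\mathbb E\,e^{-\gamma(1+K^2)/2}.\tag{A2}$$

In particular $0\le\eta\le\min(\gamma,1)$, so $\Psi\le\min(\gamma^2/4,\gamma/2)$ and the boundary terms in Eq. (4.4) vanish. Finally, $\int_0^\infty(1-e^{-\beta t^2})\,t^{-2}dt=\sqrt{\pi\beta}$ gives

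$$C=\int_0^\infty\frac{\eta(t^2)}{t^2}\,dt=\sqrt{\frac\pi2}\;\mathbb E\sqrt{1+K^2},$$

which is Eq. (4.5). As a check, Jensen's inequality gives $C\le\sqrt\pi\simeq1.772$.

### 2. Orientation averages

Write $F_+=F\cos\chi$ and $F_\times=F\sin\chi$. Isotropy makes $\chi$ and $c$ uniform and independent of $F$. Then $|G|=Fg$ and $\cos\delta=p\cos\chi/g$, where

$$g=p\sqrt{1-k^2\sin^2\chi},\qquad k=\frac{\sin^2\iota}{2p}\le1.$$

At fixed $\rho$, orientations are weighted by the surveyed volume, which is proportional to $F^3g^3$. The factor $F^3$ cancels from all the averages.

Let an overbar denote the average over $\chi$. Expanding in $k^2$, all coefficients beyond those displayed have one sign, so

$$Q\equiv\overline{g\cos^2\chi}=p\left(\tfrac12-\theta k^2\right),\qquad \overline{g^3}=p^3\left(1-\tfrac34k^2+\theta'k^4\right),\tag{A3}$$

with $\theta$ and $\theta'$ lying between their values at $k=0$ and $k=1$:

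$$\tfrac1{16}\le\theta\le\tfrac12-\tfrac4{3\pi},\qquad \tfrac9{64}\le\theta'\le\tfrac4{3\pi}-\tfrac14.$$

The remaining integrals over $0\le c\le1$ are elementary. With $\theta$ and $\theta'$ now denoting weighted means in the same ranges, and $J=\int\overline{g^3}\,dc=0.2857+0.047\,\theta'$,

$$
\begin{aligned}
Ju/\kappa_0^2&=\int p^2Q\sin^4\!\iota\,dc=0.0531-0.0554\,\theta,\\
Jv/(\varepsilon_0\kappa_0)&=\int pwQ\sin^4\!\iota\,dc=0.0899-0.1021\,\theta,\\
J\langle\varepsilon^2\rangle/\varepsilon_0^2&=\int w^2Q\sin^4\!\iota\,dc=0.1554-0.190\,\theta,\\
J\langle\varepsilon^2\kappa\rangle/(\varepsilon_0^2\kappa_0)&=\int w^2Q\sin^6\!\iota\,dc=0.1289-0.174\,\theta,\\
J\langle|\varepsilon|^3\rangle/\varepsilon_0^3&=\frac4{3\pi}\int w^3\sin^6\!\iota\,dc=0.198.
\end{aligned}\tag{A4}
$$

Taking $\theta\simeq0.07$ and $\theta'\simeq0.16$ gives Eq. (4.9). The allowed ranges change each average by less than 2%.
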